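\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reel}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moments and distribution of singular series]{Moments and distribution of singular series: exact error terms and the range of uniformity}
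\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P32, 11N37, 11N60, 11K65}
\keywords{Singular series, prime $k$-tuples, moments, limiting distribution, Buchstab function}

\begin{abstract}
Kowalski proved that the singular series of $k$-tuples with entries at most $h$ has limiting moments and a limiting distribution. We find the exact size of the error in both statements. For the $m$-th moment, with $m$ any complex number, the error has an asymptotic expansion starting at order $(\log h)^m/h$. The Kolmogorov distance to the limiting law is asymptotic to an explicit multiple of $(\log h)^{-k(k-1)/2}$. We also show that the moment asymptotic is uniform for real $m$ between $-h^{o(1)}$ and a constant times $\log h\log\log h$, and that this range is best possible apart from the value of the constant.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood conjecture predicts how often the translates of a $k$-tuple $\hh=(h_1,\ldots,h_k)$ of distinct integers consist of primes. The tuple enters the prediction through its \emph{singular series}
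$$
\Sg(\hh)=\prod_p s_p(\nu_p(\hh)),\qquad s_p(\nu)=\Bigl(1-\frac{\nu}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-k},
$$
where $\nu_p(\hh)$ is the number of classes modulo $p$ met by the $h_i$. This paper is about the statistics of these Euler products when $k\geq2$ is fixed and $\hh$ runs over the set $\Omega_1$ of $k$-tuples of distinct integers in $[1,h]$.

For $m\in\Cc$, with the convention $0^m=0$, put
$$
M_k(m;h)=\frac1{h^k}\sum_{\hh\in\Omega_1}\Sg(\hh)^m,\qquad
\mu_k(m)=\prod_p\Bigl(\frac1{p^k}\sum_{\xx\in(\Zz/p\Zz)^k}s_p(\nu_p(\xx))^m\Bigr).
$$
The same formula for $k=1$ gives $\mu_1(m)=1$. Gallagher~\cite{Ga} showed that $M_k(1;h)\to1$. Kowalski~\cite[Th.~1.1 and \S3]{Ko} proved that
\begin{equation}\label{eq-kow}
M_k(m;h)=\mu_k(m)+O(h^{-1/2+\eps})
\end{equation}
for each fixed $m$ with $\Reel(m)\geq0$. He deduced~\cite[Th.~1.2]{Ko} that the distribution function $F_{k,h}$ of $\Sg$ on $\Omega_1$ converges weakly to a limit $F_k$, with no rate of convergence.

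Much more is known for $m=1$. Montgomery and Soundararajan~\cite[(17)]{MS} obtained
\begin{equation}\label{eq-ms}
M_k(1;h)=1-\binom k2\frac{\log h+\log2\pi+\gamma-1}{h}+O(h^{-3/2+\eps}),
\end{equation}
and Kuperberg~\cite{Ku} and Freiberg~\cite{Fr} have studied this average when $k$ grows. For $k=2$ the moments are averages of a function of one variable resembling $(n/\varphi(n))^m$, a subject with its own literature (see~\cite{BP}). For $k\geq3$ and $m\neq1$ we know of no improvement of~\eqref{eq-kow}. Our first result removes the restriction on $m$ and identifies the error term.

\begin{theorem}\label{th-moments}
Let $k\geq2$ and $m\in\Cc$. There are numbers $c_j=c_j(k,m)$, with $c_0=\mu_{k-1}(m)$, such that for every $J\geq1$ we have
$$
M_k(m;h)=\mu_k(m)-\binom k2\frac1h\sum_{0\leq j<J}\frac{c_j(\log h)^{m-j}}{\Gamma(m+1-j)}+O\Bigl(\frac{(\log h)^{\Reel(m)-J}}{h}\Bigr).
$$
If $m\geq0$ is an integer and $J=m+1$, the remainder is $O(h^{-1-1/(m+3)})$.
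\end{theorem}

In particular, the error in~\eqref{eq-kow} has exact order $(\log h)^m/h$ for every real $m$ other than a negative integer.

We next let $m$ vary with $h$. Let $\theta_k$ be the supremum of the $\theta\geq0$ such that $M_k(m;h)\sim\mu_k(m)$ uniformly for $0\leq m\leq\theta\log h\log\log h$. For $x\geq1$, let $\vartheta(x)$ be the unique solution in $(0,1]$ of $\vartheta\log(ex/\vartheta)=1$. Thus $\vartheta(1)=1$, and $\vartheta(x)\log(ex)$ lies between $1/2$ and $1$. Finally, let $\omega$ be Buchstab's function, defined by $\omega(u)=0$ for $u<1$ and $u\omega(u)=1+\int_0^{u-1}\omega(v)\,dv$ for $u\geq1$.

\begin{theorem}\label{th-range}
Let $k\geq2$ and $K=\binom k2$.

\emph{(1)} We have $\vartheta(k-1)\leq\theta_k\leq1$. In particular $\theta_2=1$.

\emph{(2)} For $k\geq4$ we have $\theta_k<1$ and, with absolute implied constants,
$$
\frac1{\log k}\ll\theta_k\ll\frac1{\log\log k}.
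$$

\emph{(3)} If $m\leq0$ and $|m|\leq h^{o(1)}$, then $M_k(m;h)\sim\mu_k(m)$. For fixed $u>0$ with $u\neq1$, we have
$$
\lim_{h\to+\infty}\frac{M_k(-h^{1/u};h)}{\mu_k(-h^{1/u})}=(e^\gamma\omega(u))^K.
$$
\end{theorem}

Since $\omega$ is not constant on any half-line, the range in (3) cannot be extended to any fixed power of $h$. For positive $m$, the independent model suggests $\theta_k=1$, and (2) disproves this for every $k\geq4$. We do not determine $\theta_k$ for $k\geq3$; Remark~\ref{rm-three} describes a Diophantine obstacle.

Our last result gives the exact rate in Kowalski's limit theorem. Define
$$
\Psi(u)=u^K\bigl(\omega(u)^K-e^{-\gamma K}\bigr),\qquad B_k=\sup_{u>0}|\Psi(u)|.
$$

\begin{theorem}\label{th-law}
Let $k\geq2$. As $h\to+\infty$, we have
$$
\sup_{t\in\Rr}|F_{k,h}(t)-F_k(t)|\sim\frac{B_kW_k}{(\log h)^{k(k-1)/2}},
$$
where $W_k$ is defined in~\eqref{eq-W}, and $0<B_kW_k<+\infty$.
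\end{theorem}

The exponent counts the differences $h_i-h_j$: the discrepancy comes from tuples for which all of them are free of prime factors in a long range. In one variable, rates of this kind are the subject of effective Erd\H os--Wintner theorems, for which see~\cite{TV}.

Several tools come from earlier work. Theorem~\ref{th-moments} rests on the inequality of Montgomery and Vaughan~\cite{MV}, used as in~\cite{MS}, and on the local identity behind Kowalski's symmetry $\mu_k(m)=\mu_m(k)$. For Theorem~\ref{th-range} we sum over one coordinate at a time, as Pintz~\cite{Pi} does for $m=1$. The examples behind part (2) are sumsets, which play a similar role in coding theory~\cite{CZ}. Lemma~\ref{lm-conc} adapts an argument of Erd\H os~\cite{Er} (see also~\cite{Kou}). Lemma~\ref{lm-buch} uses the usual counting argument for systems of complexity one (compare~\cite{GT}).

Section~\ref{sec-proba} sets up the model. Theorem~\ref{th-moments} is proved in Section~\ref{sec-moments}, the first two parts of Theorem~\ref{th-range} in Section~\ref{sec-large}, and the remaining statements in Section~\ref{sec-law}.

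\medskip
\textbf{Notation.} Throughout, $h$ is a large integer, $L=\log h$, $K=\binom k2$, $V(y)=\prod_{p\leq y}(1-1/p)$ and $e(x)=e^{2i\pi x}$. We write $P^+(n)$ for the largest prime factor of $n$. Implied constants may depend on $k$ and on any parameter said to be fixed. On $[1,+\infty)$ we have $1/2\leq\omega\leq1$, and both $\omega-e^{-\gamma}$ and $\omega'$ decay faster than any power~\cite[Ch.~III.6]{Te}. In particular $0<B_k<+\infty$.

\section{The probabilistic setting}\label{sec-proba}

Following~\cite{Ko}, we compare $\Omega_1$ with $\Omega_2=\prod_p(\Zz/p\Zz)^k$. Both carry their uniform probability measures $\PP_1$, $\PP_2$, with expectations $\EE_1$, $\EE_2$. We regard $\nu_p$ and $\Sg=\prod_ps_p(\nu_p)$ as random variables on either space. On $\Omega_2$ the $\nu_p$ are independent, $F_k$ is the distribution function of $\Sg$, and
$$
\PP_2(\nu_p=1)=p^{1-k},\qquad\PP_2(\nu_p=\nu)\ll p^{\nu-k},\qquad\PP_2(\nu_p=k)=1-\frac Kp+O(p^{-2}).
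$$
For $p>2k$ we have
\begin{equation}\label{eq-logs}
\log s_p(\nu)=(k-\nu)/p+O(p^{-2}).
\end{equation}
So the local factor $\mu_{k,p}(m)=\EE_2(s_p(\nu_p)^m)$ is $1+O(p^{-2})$ for fixed $m$, and $\mu_k(m)$ converges for all $m\in\Cc$.

If $Q\leq h$, each class in $(\Zz/Q\Zz)^k$ contains $(h/Q)^k(1+O(Q/h))$ elements of $\Omega_1$. Hence, for $Q$ squarefree and any event $\cA$ depending only on the reduction modulo $Q$,
\begin{equation}\label{eq-equi}
\PP_1(\cA)=\PP_2(\cA)(1+O(Q/h)).
\end{equation}

Almost surely, $\Sg$ vanishes only if $\nu_p=p$ for some $p\leq k$. The effect of the primes larger than $y$ (all assumed to exceed $k$) is measured by
$$
R_y=\sum_{p>y}\log\frac{p-\nu_p}{p-k}.
$$
The term of index $p$ is zero if $\nu_p=k$. Otherwise it exceeds $1/p$ and is $O(1/p)$. For $\hh\in\Omega_1$, only $O(L)$ primes divide $\prod_{i<j}(h_i-h_j)$. Therefore
\begin{equation}\label{eq-R}
R_y\ll L/y\quad\text{on }\Omega_1,\qquad\qquad\EE_2(R_y)\ll1/y.
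\end{equation}

\section{Lower-order terms in the moments}\label{sec-moments}

In this section $m\in\Cc$ is fixed, and $C$ denotes constants depending on $k$ and $m$. Let $f_p(\xx)=s_p(\nu_p(\xx))^m$, and write $f_p(\xx)=\sum_{\boldsymbol a}\hat f_p(\boldsymbol a)e(\boldsymbol a\cdot\xx/p)$ on $(\Zz/p\Zz)^k$.

\begin{lemma}\label{lm-fourier}
We have $\hat f_p(\boldsymbol a)=0$ unless $\sum a_i=0$. If $\boldsymbol a$ has $n$ non-zero coordinates, then $\hat f_p(\boldsymbol a)\ll p^{-n}$.
\end{lemma}

\begin{proof}
The first assertion is translation invariance. For the second we may assume $p>2k$. Interpolate $x^m$ at the points $1-\nu/p$, $1\leq\nu\leq k$, by a polynomial of degree $<k$. Its coefficients are bounded, by Newton's formula, since the divided differences of $x^m$ on $[1/2,1]$ are bounded. It thus suffices to treat, for $0\leq j<k$, the function
$$
\Bigl(1-\frac{\nu_p(\xx)}p\Bigr)^j=\frac1{p^j}\sum_{\boldsymbol b\in(\Zz/p\Zz)^j}\ \prod_{i=1}^k\mathbf 1_{x_i\notin\{b_1,\ldots,b_j\}}.
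$$
Each indicator has Fourier coefficient at most $1$ at zero, and of modulus at most $j/p$ elsewhere.
\end{proof}

Let $A_p$ and $B_p$ be the means of $f_p$ under the conditions $x_1=x_2$ and $x_1\neq x_2$ respectively. Then
\begin{equation}\label{eq-AB}
A_p=\Bigl(1-\frac1p\Bigr)^{-m}\mu_{k-1,p}(m),\qquad B_p+\frac{A_p-B_p}p=\mu_{k,p}(m),
\end{equation}
so $A_p=1+m/p+O(p^{-2})$ and $B_p=1+O(p^{-2})$. For $d\geq1$, put $G(d)=\prod_{p\mid d}A_p\prod_{p\nmid d}B_p$. The next statement reduces the problem to one variable.

\begin{proposition}\label{pr-pair}
We have
$$
M_k(m;h)=\mu_k(m)+\frac K{h^2}\Bigl(2\sum_{d\leq h}(h-d)G(d)-\mu_k(m)h^2\Bigr)+O(h^{-3/2}L^C).
$$
\end{proposition}

\begin{proof}
Let $y=h^2$ and $T=\prod_{p\leq y}f_p$, a periodic function on $\Zz^k$. We have $T\ll L^C$ everywhere, and $\Sg^m=T\cdot(1+O(1/y))$ on $\Omega_1$. Let $\mu$ be the mean of $T$, and $G_y(d)$ its mean under the condition $x_1-x_2=d$. These are the products $\mu_k(m)$ and $G(d)$ truncated at $y$.

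By Lemma~\ref{lm-fourier}, $T(\xx)=\sum c(\boldsymbol\alpha)e(\boldsymbol\alpha\cdot\xx)$, where the $\alpha_i\in\Rr/\Zz$ have sum zero and squarefree denominators $q_i$ composed of primes $\leq y$. If $q$ is the least common multiple of the $q_i$, each prime dividing $q$ divides at least two of them, and
$$
c(\boldsymbol\alpha)\ll(q_1\cdots q_k)^{-1}\prod_{p\mid q}C.
$$
Write $T=\sum_IT_I$, where $T_I$ collects the terms with $\{i: q_i>1\}=I$. Then $T_\emptyset=\mu$, $T_{\{i\}}=0$ and $T_{\{i,j\}}=G_y(x_i-x_j)-\mu$.

The Fundamental Lemma of~\cite{MV} states that, for such moduli and any functions $g_i\geq0$,
$$
\sum_{\substack{\alpha_i\in q_i^{-1}\Zz/\Zz\\ \sum\alpha_i=0}}\ \prod_{i\in I}g_i(\alpha_i)\leq\frac1q\prod_{i\in I}\Bigl(q_i\sum_{\alpha\in q_i^{-1}\Zz/\Zz}g_i(\alpha)^2\Bigr)^{1/2}.
$$
We take $g_i(0)=0$ and $g_i(\alpha)=|\sum_{n\leq h}e(n\alpha)|$ for $\alpha\neq0$. By Parseval's identity the inner sum on the right is $r(q_i-r)\leq hq_i$, where $r$ is the remainder of $h$ modulo $q_i$. Summing over the $q_i$ gives
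\begin{equation}\label{eq-TI}
\sum_{\xx\in[1,h]^k}T_I(\xx)\ll h^{k-|I|/2}\prod_{p\leq y}\Bigl(1+\frac Cp\Bigr)\ll h^{k-|I|/2}L^C.
\end{equation}
Hence
$$
\sum_{\xx\in[1,h]^k}T(\xx)=\mu h^k+Kh^{k-2}\sum_{a,b\leq h}(G_y(a-b)-\mu)+O(h^{k-3/2}L^C).
$$

It remains to remove the tuples with repeated entries. On $x_1=x_2$, the function $T$ is $V(y)^{-m}$ times its analogue for $k-1$. By~\eqref{eq-TI} for $k-1$ (or trivially if $k=2$), its sum there is $G_y(0)h^{k-1}+O(h^{k-2}L^C)$. Tuples with more than one coincidence contribute $O(h^{k-2}L^C)$. So the $K$ diagonals cancel the terms $a=b$ above. Replacing $\mu$ by $\mu_k(m)$ and $G_y(d)$ by $G(|d|)$ costs $O(h^{k-2}L^C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-moments}]
For $\sigma=\Reel(s)>1$ we have
$$
D(s)=\sum_{d\geq1}\frac{G(d)}{d^s}=\zeta(s)\prod_p\bigl(B_p+(A_p-B_p)p^{-s}\bigr)=\zeta(s)\zeta(1+s)^mH(s).
$$
The factors of $H$ are $1+O(p^{-6/5})$ for $\sigma\geq-2/5$, so $H$ is holomorphic and bounded there. By~\eqref{eq-AB}, $H(0)=\mu_{k-1}(m)$, and $D$ has residue $\mu_k(m)$ at $s=1$. Now
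$$
2\sum_{d\leq h}(h-d)G(d)=\frac1{2i\pi}\int_{(2)}\frac{2D(s)h^{s+1}}{s(s+1)}\,ds.
$$
Move the contour to the curve $\sigma=-c/\log(|t|+2)$, where $t$ is the imaginary part of $s$ and $c$ is small, together with a loop around $0$ along the negative axis. The pole at $1$ gives $\mu_k(m)h^2$. The classical bounds in the zero-free region show that the integrand is $O(h^{1+\sigma}(1+|t|)^{-5/4})$ on the curve, which therefore contributes $O(he^{-c'\sqrt L})$. On the loop the integrand is $-h^{s+1}s^{-m-1}Z(s)$, where
$$
Z(s)=-\frac{2\zeta(s)(s\zeta(1+s))^mH(s)}{1+s}=\sum_{j\geq0}c_js^j,\qquad c_0=\mu_{k-1}(m).
$$
By Hankel's formula, as in~\cite[Ch.~II.5]{Te}, the loop contributes
$$
-h\sum_{j<J}\frac{c_jL^{m-j}}{\Gamma(m+1-j)}+O(hL^{\Reel(m)-J}).
$$
Proposition~\ref{pr-pair} gives the expansion.

If $m\geq0$ is an integer, we move instead to $\sigma=-\delta$ with $\delta=1/(m+3)$. There $D(s)\ll(1+|t|)^{1/2+\delta+m\delta/2+\eps}$ by convexity. The exponent is less than $1$, so the new integral is $O(h^{1-\delta})$.
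\end{proof}

\begin{remark}
For $m=1$ one finds $H'(0)=0$ and $c_1=\log2\pi+\gamma-1$, in agreement with~\eqref{eq-ms}.
\end{remark}

\section{Large moments of singular series}\label{sec-large}

We first prove the lower bound for $\theta_k$, with a power saving.

\begin{proposition}\label{pr-uniform}
Fix $0<\theta<\vartheta(k-1)$ and $\eps>0$ with $4\eps<1-\theta\log(e(k-1)/\theta)$. Put $m_0=\theta L\log L$. Uniformly for $0\leq m\leq m_0$, we have
$$
M_k(m;h)=\mu_k(m)(1+O(h^{-\eps/2})).
$$
\end{proposition}

It follows from a statement in one variable, with the same $\theta$, $\eps$ and $m_0$.

\begin{lemma}\label{lm-one}
Let $\cH$ be a non-empty set of at most $k-1$ integers in $[1,h]$, with reduction $\cH_p$ modulo $p$. For $p\leq h^\eps$, let $\phi_p$ be a function of mean $1$ on $\Zz/p\Zz$, equal to $\alpha_p$ on $\cH_p$ and to $\beta_p$ elsewhere. Assume that $0\leq\beta_p\leq1\leq\alpha_p$, and that $\alpha_p\leq e^{m_0/(p-k)}\beta_p$ for $p>k$. Then
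$$
\sum_{n\leq h,\ n\notin\cH}\ \prod_{p\leq h^\eps}\phi_p(n)=h(1+O(h^{-\eps})).
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr-uniform}]
By~\eqref{eq-logs} and~\eqref{eq-R}, dropping the primes $p>h^\eps$ changes $\Sg(\hh)^m$ and $\mu_k(m)$ by factors $1+O(h^{-\eps/2})$. Let $f_{p,j}(x_1,\ldots,x_j)$ be the mean of $s_p(\nu_p(\xx))^m$ over the last $k-j$ coordinates. Then $f_{p,1}$ is constant, equal to $\mu_{k,p}(m)$. By positivity and induction, it suffices to show that for $1\leq j<k$ and distinct $h_1,\ldots,h_j\in[1,h]$,
$$
\sum_{\substack{n\leq h\\ n\neq h_1,\ldots,h_j}}\ \prod_{p\leq h^\eps}f_{p,j+1}(h_1,\ldots,h_j,n)=h(1+O(h^{-\eps}))\prod_{p\leq h^\eps}f_{p,j}(h_1,\ldots,h_j).
$$
If a factor on the right vanishes, both sides are zero. Otherwise let $\phi_p=f_{p,j+1}/f_{p,j}$, as a function of $n$, and let $\cH=\{h_1,\ldots,h_j\}$. By symmetry, $\phi_p$ is constant on $\cH_p$ and on its complement. When the other coordinates are fixed, moving $n$ out of $\cH_p$ increases $\nu_p$ by $0$ or $1$. Moreover $s_p$ is decreasing, and $s_p(\nu-1)\leq e^{1/(p-k)}s_p(\nu)$ for $\nu\leq k<p$. So Lemma~\ref{lm-one} applies.
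\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-one}]
All primes here are at most $h^\eps$. Put $\kappa_p=p$ for $p\leq k$, and $\kappa_p=\min(p,e^{m_0/(p-k)})$ otherwise, so that $\alpha_p\leq\kappa_p$. Write $\phi_p=1-t_p+t_p\chi_p$, where $\chi_p$ is $p/|\cH_p|$ times the indicator of $\cH_p$, and
$$
t_p=1-\beta_p=\frac{(\alpha_p-\beta_p)|\cH_p|}p\leq\kappa_pa_p,\qquad a_p=\frac kp\min\Bigl(1,\frac{2m_0}p\Bigr).
$$
Extend $t$, $\chi$, $a$ and $\kappa$ multiplicatively to squarefree integers. Then
$$
\prod_p\phi_p=\sum_d\pi_d\chi_d,\qquad\pi_d=t_d\prod_{p\nmid d}(1-t_p)\geq0,\qquad\sum_d\pi_d=1.
$$
Let $X=h^{1-\eps}$. Since $\chi_d$ has period $d$ and mean $1$, its sum over our range of $n$ is $h+O(X)$ when $d\leq X$. It remains to bound the contribution of $d>X$, both to the sum over $n$ and to $\sum\pi_d$.

Multiply the prime factors of $d>X$ in increasing order, and let $g$ be the last partial product which is at most $X$. Then $h^{1-2\eps}<g\leq X$. The terms with a given $g$ contribute at most $t_g$ to $\sum\pi_d$, and at most
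$$
t_g\chi_g(n)\prod_{p>P^+(g)}\phi_p(n)
$$
to $\sum\pi_d\chi_d(n)$. Let $N=\prod_{b\in\cH}|n-b|$, so $1\leq N\leq h^{k-1}$. If $\chi_g(n)\neq0$ then $g\mid N$, and if $p\nmid N$ then $\phi_p(n)\leq1$. The two contributions are therefore at most $\Lambda a_g$ and $\Lambda a_g\chi_g(n)$, where
$$
\Lambda=\max_{N\leq h^{k-1}}\prod_{p\mid N}\kappa_p.
$$
So the total error from $d>X$ is $O(h\Lambda\sum_ga_g)$.

By Rankin's trick,
$$
\sum_ga_g\leq h^{-(1-2\eps)(1-\eps)}\exp\Bigl(\sum_pa_pp^{1-\eps}\Bigr)\leq h^{-1+3\eps+o(1)},
$$
because the last sum is $O(m_0^{1-\eps})=o(L)$. To bound $\Lambda$, let $\eta=\theta/(k-1)$. The ratio $\log\kappa_p/\log p$ is non-increasing, and it tends to $\min(1,\theta/x)$ when $p\sim xL$. The prime number theorem gives
\begin{align*}
\log\Lambda&\leq\eta(k-1)L+\sum_p\max(0,\log\kappa_p-\eta\log p)\\
&=\theta L+L\int_0^{k-1}\Bigl(\min\Bigl(1,\frac\theta x\Bigr)-\eta\Bigr)dx+o(L)=\Bigl(\theta\log\frac{e(k-1)}\theta+o(1)\Bigr)L.
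\end{align*}
By the choice of $\eps$, we get $\Lambda\sum a_g\ll h^{-\eps}$.
\end{proof}

For the upper bounds we need the growth of the limiting moments; for $n/\varphi(n)$, compare~\cite{We}. We use repeatedly that, for fixed $b>a>0$,
\begin{equation}\label{eq-mertens}
\sum_{aL<p\leq bL}\frac1p=\frac{\log(b/a)+o(1)}{\log L}.
\end{equation}

\begin{lemma}\label{lm-growth}
For fixed $\theta>0$ and $m=\theta L\log L$, we have
$$
\mu_k(m)=V(L)^{-(k-1)m}h^{(k-1)(\theta\log\theta-\theta)+o(1)}.
$$
\end{lemma}

\begin{proof}
Define $y$ by $y\log y=m$, so that $y\sim\theta L$. For $p\leq y$ we have
$$
s_p(\nu)^m\leq e^{-(\nu-1)m/p}s_p(1)^m\leq p^{1-\nu}s_p(1)^m.
$$
Hence $\mu_{k,p}(m)\asymp p^{1-k}s_p(1)^m$, and these primes contribute $V(y)^{-(k-1)m}e^{-(k-1)y+o(y)}$.

For $p>y$, \eqref{eq-logs} gives $\mu_{k,p}(m)=e^{O(m/p^2)}\EE_2(e^{m(k-\nu_p)/p})$. The expectation is at least $1$. It is $O(1)$ for $p\leq2y$, it is $1+O(y^{-1/2})$ for $2y<p\leq m$, and it is $1+O(m/p^2)$ for $p>m$. So these primes contribute $e^{o(y)}$. We conclude by~\eqref{eq-mertens}.
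\end{proof}

\begin{remark}
It follows that $\log\mu_k(m)=(k-1)m\log\log m+O(m)$ for large $m$. The coefficient $k$ in~\cite[Prop.~4.1]{Ko} should thus read $k-1$. The proof of the limit theorem there uses only the upper bound, and is unaffected.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-range}, \emph{(1)} and \emph{(2)}]
Only the upper bounds remain. Define $\xi=\xi(h)$ by
$$
\Sg_{\max}=\max_{\Omega_1}\Sg=V(L)^{-(k-1)}\xi^{(k-1)/\log L}.
$$
Let $0<\theta<\theta_k$ and $m=\theta L\log L$. A maximizing tuple has at least $h$ translates in $[1,2h]^k$, so $\Sg_{\max}^mh^{1-k}\ll M_k(m;2h)\sim\mu_k(m)$. By Lemma~\ref{lm-growth},
\begin{equation}\label{eq-xi}
\theta\log(e\xi/\theta)\leq1+o(1).
\end{equation}

Suppose that $\theta_k>1$. Taking $\theta=1$ gives $\log\xi\leq o(1)$. Now take $1<\theta<\theta_k$ and $m_1=L\log L$. The inequality $M_k(m;h)\leq\Sg_{\max}^{m-m_1}M_k(m_1;h)$ and Lemma~\ref{lm-growth} give
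$$
\theta\log\theta-\theta+1\leq(\theta-1)\log\xi+o(1).
$$
The left side is positive, which is a contradiction. This proves (1).

For (2) we construct tuples with large singular series. If $a>0$ is fixed and $\hh\in\Omega_1$ has $\nu_p=1$ for all $p\leq aL$, then~\eqref{eq-logs} and~\eqref{eq-mertens} give
\begin{equation}\label{eq-xilow}
(k-1)\log\xi\geq(k-1)\log a+(\log L)\sum_{p>aL}\frac{k-\nu_p}p+o(1).
\end{equation}
Fix $r\geq1$ with $2^r\leq k$, and a small $\eps>0$. Put $\ell=(1-\eps)L$ and $Y=h^{1-\eps/2}$. Let $D_r$ be the product of the primes up to $\ell$. For $0\leq i<r$, let $D_i$ be the product of the primes up to $2\ell/3$ and of those in
$$
I_i=\bigl((1+\tfrac i3)\ell,\ (1+\tfrac{i+1}3)\ell\bigr].
$$
Each $D_i$ is at most $Y$, so it has a multiple $a_i$ in $[4^iY,2\cdot4^iY]$. Write each $0\leq n<k$ as $\sum_{i\leq r}b_i2^i$, with $b_i\in\{0,1\}$ for $i<r$, and set
$$
h_{n+1}=1+\sum_{i\leq r}b_ia_i.
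$$
These integers lie in $[1,h]$, and they are distinct since $a_{i+1}\geq2a_i$.

We have $\nu_p=1$ for $p\leq2\ell/3$, and $\nu_p\leq2^r$ for $p\leq\ell$. For $p\in I_i$, the entry attached to an $n$ with $b_i=1$ is congruent to the one attached to $n-2^i$. So $k-\nu_p\geq2^{r-1}\lfloor k/2^r\rfloor$ for such $p$. Inserting this in~\eqref{eq-xilow} and letting $\eps\to0$, we get
$$
(k-1)\liminf_{h\to+\infty}\log\xi\geq2^{r-1}\Bigl\lfloor\frac k{2^r}\Bigr\rfloor\log\Bigl(1+\frac r3\Bigr)-(2^r-1)\log\frac32.
$$
For $r=1$ and $k\geq4$, the right side is at least $\log(32/27)>0$, so~\eqref{eq-xi} forces $\theta_k<1$. For large $k$, taking $2^r\asymp\sqrt k$ gives $\liminf\log\xi\gg\log\log k$, and~\eqref{eq-xi} gives $\theta_k\ll1/\log\log k$.
\end{proof}

\begin{remark}\label{rm-three}
For $k=3$ we have $0.37<\theta_3\leq1$. Suppose that, for arbitrarily large $x$, there are positive integers with $a+b=c\leq e^{x/3+o(x)}$ and $abc=\prod_{x<p\leq2x}p$. With $D=\prod_{p\leq x}p$, the triples $(1,1+Da,1+Dc)$ give $\limsup\xi^2\geq9/8$ in~\eqref{eq-xilow}, and hence $\theta_3<1$. A proof that $\theta_3=1$ would therefore rule out such solutions. The strong $xyz$ conjecture~\cite{LS} excludes them, but we know no unconditional argument.
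\end{remark}

\section{Rate of convergence to the limiting distribution}\label{sec-law}

A \emph{type} is a sequence of integers $\tau=(\tau_p)$ with $1\leq\tau_p\leq\min(k,p-1)$, and $\tau_p=k$ for all large $p$. Let $q(\tau)$ be the product of the primes with $\tau_p<k$; these include all $p\leq k$. Put $P^+(\tau)=P^+(q(\tau))$, and
$$
\Sg(\tau)=\prod_ps_p(\tau_p),\qquad w(\tau)=\prod_p\PP_2(\nu_p=\tau_p)\Bigl(1-\frac1p\Bigr)^{-K}.
$$
Both products converge to positive numbers. The constant in Theorem~\ref{th-law} is
\begin{equation}\label{eq-W}
W_k=\sup_{s>0}W(s),\qquad\text{where}\quad W(s)=\sum_{\Sg(\tau)=s}w(\tau).
\end{equation}

For $P^+(\tau)\leq y\leq+\infty$, let $\cA(\tau,y)$ be the event that $\nu_p=\tau_p$ for all $p\leq y$. On this event $\Sg=\Sg(\tau)e^{R_y}$. Uniformly in $\tau$ and finite $y$, we have
\begin{equation}\label{eq-model}
\PP_2(\cA(\tau,y))=w(\tau)V(y)^K(1+O(1/y))\asymp w(\tau)(\log y)^{-K}.
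\end{equation}
For given $y$ these events are disjoint, so
\begin{equation}\label{eq-sumw}
\sum_{P^+(\tau)\leq y}w(\tau)\ll(\log y)^K.
\end{equation}
We write $\Delta(\tau,y)=\PP_1(\cA(\tau,y))-\PP_2(\cA(\tau,y))$, and we set
$$
U=(\log L)^2,\qquad z=h^{1/U},\qquad\cT=\{\tau: P^+(\tau)\leq z,\ q(\tau)\leq h^{1/4}\}.
$$
A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$. Examples are $e^{-cU}$ and $z^{-c}$ with $c>0$.

We need three lemmas. The first limits the concentration of the values $\Sg(\tau)$.

\begin{lemma}\label{lm-conc}
Let $k\leq z_0\leq y$, and let $I$ be an interval of length at most $y^{-2}$. Then
\begin{equation}\label{eq-conc1}
\sum_{\substack{z_0<P^+(\tau)\leq y\\ \log\Sg(\tau)\in I}}w(\tau)\ll z_0^{-1/2}.
\end{equation}
Moreover, for any finite $y'\geq y$,
\begin{equation}\label{eq-conc2}
\sum_{\substack{P^+(\tau)\leq y'\\ \log\Sg(\tau)\in I}}\PP_2(\cA(\tau,y'))\ll(\log y)^{-K}.
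\end{equation}
\end{lemma}

\begin{proof}
Suppose that $p=P^+(\tau)\in(x,2x]$ with $x\geq z_0$. Let $\tau'$ be obtained by changing $\tau_p$ to $k$. Then $w(\tau)\ll w(\tau')/x$, and
$$
\log\Sg(\tau)-\log\Sg(\tau')=\log\frac{p-\tau_p}{p-k}.
$$
For a given value of $\tau_p$, the right side is a decreasing function of $p$, with derivative less than $-y^{-2}$ for $p\leq y$. So $\tau'$ and the value of $\tau_p$ determine $p$. By~\eqref{eq-sumw}, these types contribute $O((\log x)^K/x)$, and dyadic summation gives~\eqref{eq-conc1}.

For~\eqref{eq-conc2}, condition on the $\nu_p$ with $y<p\leq y'$. This translates $I$ and reduces us to $y'=y$. That case follows from~\eqref{eq-model} and~\eqref{eq-conc1} with $z_0=k$.
\end{proof}

Taking $I$ to be a point shows that the types with $P^+(\tau)>z_0$ contribute $O(z_0^{-1/2})$ to $W(s)$, uniformly in $s$. Hence $0<W_k<+\infty$.

\begin{lemma}\label{lm-sieve}
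Let $\tau\in\cT$, $z\leq y\leq+\infty$ and $u=L/\log y$. Then, uniformly in $\tau$ and $y$,
$$
\Delta(\tau,y)\ll w(\tau)L^{-K}e^{-u/5}.
$$
\end{lemma}

\begin{proof}
Assume first that $u\geq4$. Let $\cA$ be the event that $\nu_p=\tau_p$ for all $p\mid q(\tau)$. We sieve it by the conditions $\nu_p<k$, for $p\leq y$ not dividing $q(\tau)$. Their densities $g(p)=\PP_2(\nu_p<k)$ satisfy $g(p)<1$ and $g(p)\leq K/p$. For a product $d\leq h^{1/4}$ of such primes, \eqref{eq-equi} shows that $\cA$ and the conditions at all $p\mid d$ hold with probability $\PP_2(\cA)g(d)(1+O(h^{-1/2}))$.

The fundamental lemma of the sieve~\cite[Lemma~6.3]{IK} with level $h^{1/4}$ has relative error $O(e^{-u/4})$, and the remainders total $O(\PP_2(\cA)h^{-1/2}L^K)$. Thus
$$
\Delta(\tau,y)\ll\PP_2(\cA(\tau,y))(e^{-u/4}+h^{-1/2}L^{2K}).
$$
We conclude by~\eqref{eq-model}, since $u\leq U$. If $u<4$, both probabilities are at most their values at $y=h^{1/4}$, which are $O(w(\tau)L^{-K})$.
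\end{proof}

\begin{lemma}\label{lm-buch}
Fix a type $\tau$ and $u>0$ with $u\neq1$. Then
$$
\lim_{h\to+\infty}L^K\,\PP_1(\cA(\tau,h^{1/u}))=w(\tau)(u\omega(u))^K.
$$
\end{lemma}

We postpone the proof to the end of the section, and note two consequences for fixed $\tau$:
\begin{gather}
L^K\Delta(\tau,h^{1/u+o(1)})\to w(\tau)\Psi(u)\qquad(u>0,\ u\neq1),\label{eq-lim}\\
\sup_{y\geq z}L^K|\Delta(\tau,y)|\leq(B_k+o(1))w(\tau).\label{eq-sup}
\end{gather}
Indeed, consider a sequence along which $L/\log y$ tends to $u\in[0,+\infty]$. If $u$ is infinite, then $L^K\Delta(\tau,y)\to0$ by Lemma~\ref{lm-sieve}. Otherwise $L^K\PP_2(\cA(\tau,y))\to w(\tau)(ue^{-\gamma})^K$ by~\eqref{eq-model}. Since $\cA(\tau,y)$ decreases with $y$, Lemma~\ref{lm-buch} then places all limit points of $L^K\Delta(\tau,y)/w(\tau)$ between the one-sided limits of $\Psi$ at $u$ (both taken to be $0$ if $u=0$). Both statements follow.

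\begin{proof}[Proof of Theorem~\ref{th-law}]
By~\eqref{eq-equi}, $F_{k,h}(0)-F_k(0)\ll1/h$, so let $t>0$. All estimates will be uniform in $t$.

The expectation on $\Omega_2$ of $\prod_{p\leq z,\,\nu_p<k}p^{1/\log z}$ is bounded. By Markov's inequality, the event $\Sg=0$ and the events $\cA(\tau,z)$, $\tau\in\cT$, cover $\Omega_2$ up to probability $O(e^{-U/4})$. By Lemma~\ref{lm-sieve} and~\eqref{eq-sumw}, the sum of $|\Delta(\tau,z)|$ over $\cT$ is negligible. So the same events cover $\Omega_1$ up to negligible probability. Put $\delta_\tau=\log(t/\Sg(\tau))$. Up to a negligible error, we then have
$$
F_{k,h}(t)-F_k(t)=\sum_{\tau\in\cT,\ \delta_\tau\geq0}D(\tau),\qquad D(\tau)=(\PP_1-\PP_2)\bigl(\cA(\tau,z)\cap\{R_z\leq\delta_\tau\}\bigr).
$$
By~\eqref{eq-R}, the event $R_z>z^{-1/2}$ is negligible on both spaces. So the types with $\delta_\tau>z^{-1/2}$ make a negligible contribution.

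Now let $0\leq\delta_\tau\leq z^{-1/2}$, and put $y_\tau=\max(z,1/\delta_\tau)$. A prime $p>z$ with $\nu_p<k$ adds more than $1/p$ to $R_z$. Hence the event in $D(\tau)$ is contained in $\cA(\tau,y_\tau)$. Conversely, by~\eqref{eq-R}, the event $\cA(\tau,L^2y_\tau)$ implies $R_z\leq1/y_\tau\leq\delta_\tau$. This holds always on $\Omega_1$, and with conditional probability $1-O(L^{-2})$ on $\Omega_2$. Moreover
$$
\PP_2(\cA(\tau,y_\tau))-\PP_2(\cA(\tau,L^2y_\tau))\ll\frac{\log L}{\log z}\PP_2(\cA(\tau,z)).
$$
It follows that
$$
\Delta(\tau,L^2y_\tau)-\eta_\tau\leq D(\tau)\leq\Delta(\tau,y_\tau)+\eta_\tau,\qquad\eta_\tau\ll L^{-1/2}\PP_2(\cA(\tau,z)).
$$
By~\eqref{eq-conc2} with $y=z^{1/4}$ and $y'=z$, the sum of the $\eta_\tau$ is $O(L^{-1/2}(\log z)^{-K})=o(L^{-K})$.

If $\delta_\tau>z^{-2}$, then $L^2y_\tau\leq z^3$. By Lemma~\ref{lm-sieve} and~\eqref{eq-sumw}, the corresponding terms $\Delta$ have negligible sum. Next fix $z_0\geq k$. By Lemma~\ref{lm-sieve} and~\eqref{eq-conc1}, the types with $\delta_\tau\leq z^{-2}$ and $P^+(\tau)>z_0$ contribute $O(z_0^{-1/2}L^{-K})$. We are left with
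$$
\cT_0=\{\tau: P^+(\tau)\leq z_0,\ 0\leq\delta_\tau\leq z^{-2}\},
$$
and we have shown that
\begin{equation}\label{eq-key}
\sum_{\tau\in\cT_0}\Delta(\tau,L^2y_\tau)-\mathcal E\leq F_{k,h}(t)-F_k(t)\leq\sum_{\tau\in\cT_0}\Delta(\tau,y_\tau)+\mathcal E.
\end{equation}
Here $\mathcal E\ll(z_0^{-1/2}+o(1))L^{-K}$, with an implied constant independent of $z_0$.

Only finitely many types have $P^+(\tau)\leq z_0$. So for large $h$, all types in $\cT_0$ have the same value $\Sg(\tau)$, and their total weight is at most $W_k$. Applying~\eqref{eq-sup} and letting $z_0\to+\infty$ gives the upper bound in the theorem.

For the lower bound, fix $s>0$ and $u>0$ with $u\neq1$. Take $t=se^\delta$ with $\delta=h^{-1/u+o(1)}$. For large $h$, the set $\cT_0$ consists of the types with $P^+(\tau)\leq z_0$ and $\Sg(\tau)=s$, and for these $y_\tau=1/\delta$. By~\eqref{eq-key} and~\eqref{eq-lim}, letting $z_0\to+\infty$, we obtain
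\begin{equation}\label{eq-local}
L^K\bigl(F_{k,h}(se^\delta)-F_k(se^\delta)\bigr)\to W(s)\Psi(u).
\end{equation}
Taking the supremum over $s$ and $u$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-range}, \emph{(3)}]
The case $m=0$ follows from~\eqref{eq-equi}, so let $m=-r$ with $r>0$. The type $\tau^0$ with $\tau^0_p=\min(k,p-1)$ is the unique one minimizing $\Sg(\tau)$. Put $s_0=\Sg(\tau^0)$, so that $W(s_0)=w(\tau^0)$. Let $N_i(\delta)=\PP_i(0<\Sg\leq s_0e^\delta)$. Then
$$
s_0^r\,\EE_i(\Sg^{-r})=\int_0^{+\infty}N_i(x/r)e^{-x}\,dx.
$$
Here $\EE_1(\Sg^{-r})\sim M_k(-r;h)$, and $\EE_2(\Sg^{-r})=\mu_k(-r)$ by bounded convergence.

For small $\delta$, the event defining $N_2(\delta)$ is contained in $\cA(\tau^0,1/\delta)$. It contains $\cA(\tau^0,y)\cap\{R_y\leq\delta\}$ for $y=\delta^{-1}\log(1/\delta)$. By~\eqref{eq-R} and~\eqref{eq-model}, $N_2(\delta)\sim w(\tau^0)(e^\gamma\log(1/\delta))^{-K}$ as $\delta\to0$. So the integral for $i=2$ is $\gg(\log(r+2))^{-K}$ for all $r>0$, and it is asymptotic to $w(\tau^0)(e^\gamma\log r)^{-K}$ as $r\to+\infty$.

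By Theorem~\ref{th-law}, $N_1-N_2\ll L^{-K}$ uniformly, which gives the first assertion. For $r=h^{1/u}$, \eqref{eq-local} and dominated convergence show that the difference of the two integrals is $(w(\tau^0)\Psi(u)+o(1))L^{-K}$. Their ratio thus tends to
$$
1+\frac{\Psi(u)}{(ue^{-\gamma})^K}=(e^\gamma\omega(u))^K.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-buch}]
For $n\neq0$, let $n'$ be the largest positive divisor of $n$ coprime to $q=q(\tau)$. When $|n|\leq h$, the cofactor $n/n'$ takes only $L^{O(1)}$ values. If $u<1$, the event forces $(h_1-h_2)'=1$, so it is negligible. We now assume $u>1$.

For $z\leq y\leq h$, let $f_y$ be the indicator of the positive integers with no prime factor $\leq y$, and let $\lambda_y(t)=\omega(\log t/\log y)/\log y$. Fix a large $B$. We first record two standard estimates, uniform in $y$ and in $x\leq h$.

\emph{Major arcs.} For $r\leq L^B$ and $(a,r)=1$, up to a negligible multiple of $h$,
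\begin{equation}\label{eq-major}
\sum_{n\leq x,\ n\equiv a\ (\mathrm{mod}\ r)}f_y(n)=\frac1{\varphi(r)}\int_1^x\lambda_y(t)\,dt.
\end{equation}
For $(a,r)>1$ the sum is zero. To prove~\eqref{eq-major}, note that the non-squarefree $n$ contribute $O(h/z)$. So we may count ordered products of $j\leq U$ primes $>y$, with weight $1/j!$. By the Siegel--Walfisz theorem, we can replace each prime in turn by a real variable with measure $dt/\log t$ on $(y,+\infty)$, together with a uniformly distributed reduced class. Each replacement costs $O(hL^{-A}(\log U+1)^{j-1})$, for any fixed $A$, and the weighted sum of these errors is $O(hUL^{-A})$. The main term follows on putting $t=y^v$, because the sum over $j\geq1$ of $1/j!$ times the $j$-fold additive convolution of $\mathbf 1_{v\geq1}/v$ is $\omega$. (This sum satisfies the equation defining $\omega$.)

\emph{Minor arcs.} If $|\alpha-a/r|\leq r^{-2}$ with $(a,r)=1$ and $L^B<r\leq hL^{-B}$, then
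\begin{equation}\label{eq-minor}
\sum_{n\leq x}f_y(n)e(n\alpha)\ll hL^{3-B/2}.
\end{equation}
For the primes $n$, this is Vinogradov's bound $O((hr^{-1/2}+(hr)^{1/2}+h^{4/5})L^3)$; see~\cite[Th.~13.6]{IK}. Up to $O(h/z)$, the composite $n$ contribute
$$
\sum_{\substack{pl\leq x\\ p>y,\ l>y}}\frac{f_y(l)}{1+j(l)}e(\alpha pl),
$$
where $j(l)$ is the number of prime factors of $l$. This bilinear sum with bounded coefficients is $O((h/y+h/r+r)^{1/2}h^{1/2}L^2)$ by~\cite[Lemma~13.8]{IK}.

Now take $y=h^{1/u}$. Let $b(t)=\lambda_y(t)/\lambda_z(t)$ for $t\geq y$, and $b(t)=0$ for $t<y$. For large $h$ we have $0\leq b\leq1$, and $b$ has total variation $O(1)$. Put $g=f_y-bf_z$. By partial summation, $g$ satisfies~\eqref{eq-minor}, and it satisfies~\eqref{eq-major} with main term zero. Every $\alpha$ is within $L^B/(rh)$ of a reduced fraction $a/r$ with $r\leq hL^{-B}$. If $r>L^B$ we use~\eqref{eq-minor}; otherwise we use~\eqref{eq-major} and partial summation. As $B$ is arbitrary,
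$$
\frac1h\sup_{x\leq h}\ \sup_\alpha\Bigl|\sum_{n\leq x}g(n)e(n\alpha)\Bigr|
$$
is negligible. Summing over the cofactors $n/n'$, so is $h^{-1}\sup_\alpha|\sum_{0<|n|<h}g(n')e(n\alpha)|$. By Parseval's identity and Cauchy's inequality,
\begin{equation}\label{eq-cut}
\frac1{h^2}\sum_{\substack{n_1,n_2\leq h\\ n_1\neq n_2}}g((n_1-n_2)')\phi_1(n_1)\phi_2(n_2)
\end{equation}
is then negligible, uniformly over functions $\phi_1$, $\phi_2$ bounded by $1$.

Let $\mathcal C$ be the set of classes in $(\Zz/q\Zz)^k$ with $\nu_p=\tau_p$ for all $p\mid q$. We have
$$
\PP_1(\cA(\tau,y))=\frac1{|\Omega_1|}\sum_{\boldsymbol c\in\mathcal C}\ \sum_{\substack{\hh\in\Omega_1\\ \hh\equiv\boldsymbol c\ (\mathrm{mod}\ q)}}\ \prod_{i<j}f_y((h_i-h_j)').
$$
Replace $f_y$ by $bf_z$ in one factor at a time. When treating the pair $(i,j)$, fix $\boldsymbol c$ and the other $k-2$ coordinates. The remaining factors and conditions then split into a function of $h_i$ times a function of $h_j$, both bounded by $1$. So the error is negligible by~\eqref{eq-cut}.

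For a large fixed $A$, all but a proportion $O(L^{-K-1})$ of the tuples satisfy $(h_i-h_j)'>hL^{-A}$ for all $i<j$. For these tuples, $b((h_i-h_j)')\sim e^\gamma u\omega(u)/U$ uniformly, since $\omega$ is continuous at $u$ and tends to $e^{-\gamma}$ at infinity. Therefore
$$
\PP_1(\cA(\tau,y))=(1+o(1))\Bigl(\frac{e^\gamma u\omega(u)}U\Bigr)^K\PP_1(\cA(\tau,z))+O(L^{-K-1}).
$$
Finally, $\PP_1(\cA(\tau,z))\sim w(\tau)(e^{-\gamma}U/L)^K$ by Lemma~\ref{lm-sieve} and~\eqref{eq-model}.
\end{proof}

\end{document}
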